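\documentclass[12pt]{amsart}
\usepackage{url,cite,hyperref,amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\UT}{\operatorname{UT}}
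\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\numberwithin{equation}{section}

\title[Elliott invariants and virtually nilpotent groups]{The Elliott invariants of C*-algebras generated by representations of virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the Elliott invariant of the C*-algebra generated by an irreducible representation of a finitely generated group of polynomial growth. This answers Problem LXXXV of Schafhauser, Tikuisis and White. As a consequence, the modular symmetry that Rieffel found for the Heisenberg group is shared by every finitely generated, torsion free, non-abelian nilpotent group with cyclic center. More generally, the stable isomorphism classes of generic members of a family are the orbits of an arithmetic group. We also describe the range of the invariant up to stable isomorphism and direct summands.
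\end{abstract}
\maketitle

\section{Introduction}
The Elliott program turns isomorphism questions about C*-algebras into computations. We use the word \textbf{classifiable} for the algebras it covers: the simple separable ones of finite nuclear dimension that satisfy the universal coefficient theorem (UCT). For a unital classifiable algebra $A$ with a unique trace $\tau$, the thing to compute is
\[
KT_u(A)=\big(K_0(A),\ [1_A],\ K_1(A),\ \tau_*:K_0(A)\to\R\big).
\]

Let $G$ be a finitely generated group of polynomial growth, or equivalently (by Gromov's theorem) a finitely generated virtually nilpotent group. Let $\pi$ be an irreducible unitary representation of $G$. Building on work with Gillaspy and McKenney \cite{EG,EM,EGM}, Eckhardt \cite{E} proved that the C*-algebra $C^*_\pi(G)$ generated by $\pi(G)$ is classifiable, with one trace and real rank 0. His theorem does not say what the invariant is, and Schafhauser, Tikuisis and White ask for it in \cite[Problem LXXXV]{STW}. Our main result is the following answer.

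\begin{thmx}\label{thm:A}
Let $G$ be a finitely generated virtually nilpotent group and $\pi$ an infinite dimensional irreducible representation of $G$. There are an integer $n\geq1$, a quotient $H$ of a finite index subgroup of $G$, a torsion free nilpotent subgroup $N\trianglelefteq H$ with finite quotient $F$, and cocycles $\nu\in Z^2(F,\T)$ and $c\in Z^2(H,\R)$ such that
\[
C^*_\pi(G)\cong M_n\otimes C^*_r(H,\nu e^{2\pi ic}).
\]
Let $M$ be the nilmanifold with fundamental group $N$, with its natural action of $F$, and let $\omega\in H^2(M;\R)$ be the class of $c$. Then
\begin{enumerate}
\item $K_i(C^*_\pi(G))$ is the twisted equivariant K-homology group $K_i^{F,\nu}(M)$. In particular it is finitely generated and does not depend on $c$.
\item The class of the unit is $n$ times the class of an orbit map $F\to M$, and
\[
\tau_*(x)=\frac1{n|F|}\big\la e^{\omega},\ch(\overline x)\big\ra ,
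\]
where $\overline x\in K_0(M)$ is obtained from $x$ by forgetting the action.
\item With $\chi_g(h)=\nu(h,g)\overline{\nu(g,h)}$ for $h$ in the centralizer $C_H(g)$,
\[
\rank K_i(C^*_\pi(G))=\sum_{[g]}\ \sum_{j\equiv i\ (2)}\dim H^j\big(C_H(g);\C_{\chi_g}\big),
\]
where $[g]$ runs over the conjugacy classes of elements of finite order in $H$.
\end{enumerate}
\end{thmx}

Let us explain what was known and where the difficulties lie. The prototype is Elliott's computation for noncommutative tori \cite{El}. Packer and Raeburn \cite{PR} described the K-groups of twisted group C*-algebras of torsion free nilpotent groups. The use of a twisted $L^2$-index theorem to find the trace is due to Mathai \cite{Ma}, and to Marcolli and Mathai \cite{MM} for orbifolds. The deformation of cocycles comes from Echterhoff, L\"uck, Phillips and Walters \cite{ELPW}. These are the tools we use, and for $H=N$ the formulas in Theorem \ref{thm:A} should be credited to \cite{PR,Ma}.

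Two more things are needed for a general representation. First, \cite{E} realizes $C^*_\pi(G)$ only as a \emph{direct summand} of a matrix algebra over a twisted group C*-algebra, and this loses track of the K-groups and the unit. We give a short induction that produces the algebra itself. Second, the cocycle that comes out need not be deformable to the trivial one, and for virtually nilpotent groups its finite part changes even the ranks of the K-groups.

\begin{example}\label{ex:sign}
Let $L=\Z^2\rtimes\Z/2\Z$, where the action is by $-1$, and let $\epsilon:L\to\Z/2\Z$ be the quotient map. Let $\sigma_0$ be a cocycle for which $C^*_r(L,\sigma_0)$ is the crossed product of an irrational rotation algebra by the flip, as in \cite{ELPW}. On $H=L\times L$ consider
\[
\sigma_\pm(g,h)=(\pm1)^{\epsilon(g_1)\epsilon(h_2)}\sigma_0(g_1,h_1)\sigma_0(g_2,h_2).
\]
Both twisted group C*-algebras are simple, and the two cocycles agree on the finite index subgroup $\Z^4$. Yet the ranks of $(K_0,K_1)$ are $(36,0)$ for $\sigma_+$ and $(4,16)$ for $\sigma_-$ (see Remark \ref{rem:ranks}).
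\end{example}

With the invariant in hand we can ask which representations generate the same algebra. Suppose that $G$ is torsion free, nilpotent and non-abelian, with cyclic center $\la z\ra$. Its faithful irreducible representations generate the algebras
\[
A_\theta=C^*(G)/(z-e^{2\pi i\theta}),\qquad \theta\in\R\setminus\Q .
\]
For the Heisenberg group these are the irrational rotation algebras. Rieffel \cite{Ri}, using \cite{PV}, showed that their stable isomorphism classes are the orbits of $\PGL_2(\Z)$ acting by fractional linear transformations. His bimodules are special to the Heisenberg group, but the symmetry turns out to be general.

\begin{thmx}\label{thm:B}
Let $G$ be a finitely generated, torsion free, non-abelian nilpotent group with cyclic center $\la z\ra$. Let $\omega_0\in H^2(G/\la z\ra;\Q)$ be the class of the extension and $k$ the largest integer with $\omega_0^k\neq0$. There is a subgroup $\Gamma\leq\PGL_2(\Q)$, commensurable with $\PGL_2(\Z)$, with the following properties for irrational $\theta$ and $\eta$.
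\begin{enumerate}
\item If $\eta\in\Gamma\theta$, then $A_\theta$ and $A_\eta$ are stably isomorphic.
\item The converse holds unless $\theta$ is algebraic of degree at most $2k$.
\item With the same exception, if $z$ is a commutator then $A_\theta\cong A_\eta$ if and only if $\eta=\pm\theta$ modulo $\Z$.
\end{enumerate}
\end{thmx}

For the unitriangular group $\UT_n(\Z)$, $n\geq3$, we find that $k=n-2$ and that both K-groups have rank $(n+1)!/12$ (Example \ref{ex:Kostant}). The invariant and the isomorphism problem for $n=4$ were worked out by Eckhardt, Kleski and McKenney \cite{EKM}. Theorem \ref{thm:arith} is a version of Theorem \ref{thm:B} for all virtually nilpotent groups and any number of parameters. Its model is the theorem of Rieffel and Schwarz \cite{RS} for noncommutative tori. Our stable isomorphisms come from classification, so they do not come with explicit bimodules.

Finally we consider the converse of Eckhardt's theorem. Theorem \ref{thm:A} adds finite generation to his list of properties. Up to stable isomorphism and direct summands there is nothing further to add, although an exact converse is false.

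\begin{thmx}\label{thm:C}
Let $A$ be a unital, infinite dimensional, classifiable C*-algebra with a unique trace, real rank 0 and finitely generated K-theory.
\begin{enumerate}
\item There are a unital algebra $A'$ stably isomorphic to $A$, a finitely generated nilpotent group $G$, an irreducible representation $\pi$ of $G$, and abelian groups $J_0,J_1$ such that
\[
KT_u(C^*_\pi(G))\cong\big(K_0(A')\oplus J_0,\ ([1],0),\ K_1(A')\oplus J_1,\ \tau_*\oplus0\big).
\]
\item If $\tau_*(K_0(A))\cap\Q=\Z$ and $\rank K_0(A)\neq\rank K_1(A)$, then $A$ is not generated by an irreducible representation of a finitely generated virtually nilpotent group.
\end{enumerate}
\end{thmx}

Part (2) excludes the Effros--Shen AF algebras, for example. We do not know the exact range of the invariant. Nor do we have a closed formula, like the one for the ranks, for the torsion in $K_*^{F,\nu}(M)$.

\section{Results}
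\subsection{Notation}\label{sec:notation}
Background on virtually nilpotent groups, Hirsch length and Mal'cev completions can be found in \cite{De,Se}. The \textbf{FC-center} $\FC(\Lambda)$ of a group $\Lambda$ is the normal subgroup of elements with finitely many conjugates.

All cocycles are normalized. For $\sigma\in Z^2(H,\T)$ we write $\lambda_g$ for the canonical unitaries of $C^*_r(H,\sigma)$, so that $\lambda_g\lambda_h=\sigma(g,h)\lambda_{gh}$, and $\tau$ for the canonical trace. The pair $(H,\sigma)$ satisfies \textbf{Kleppner's condition} if each $g\in\FC(H)\setminus\{e\}$ commutes with some $h\in H$ for which $\sigma(g,h)\neq\sigma(h,g)$. For virtually nilpotent $H$ this is equivalent to simplicity of $C^*_r(H,\sigma)$ \cite{BO}.

Suppose that $H$ is infinite, finitely generated and virtually nilpotent, and that $C^*_r(H,\sigma)$ is simple. The unitaries $\lambda_g$, for $g$ in a finite generating set, generate a central extension of $H$, and every irreducible representation of $C^*_r(H,\sigma)$ is faithful. So \cite{E} shows that $C^*_r(H,\sigma)$ is classifiable with unique trace $\tau$.

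Infinite dimensional unital classifiable algebras are isomorphic exactly when their invariants $KT_u$ are \cite{CGSTW}. We need the following standard consequence.

\begin{remark}\label{rem:stable}
Let $A$ and $B$ be two such algebras, each with a unique trace. They are stably isomorphic if and only if $K_1(A)\cong K_1(B)$ and there are an isomorphism $\alpha:K_0(A)\to K_0(B)$ and a number $s>0$ with $\tau_*\circ\alpha=s\tau_*$. Necessity holds because the trace on a stabilization is unique up to scaling. Conversely, $\alpha[1_A]$ has positive trace, so by strict comparison it is the class of a projection $q$ over $B$. The corner defined by $q$ has the same invariant as $A$.
\end{remark}

\subsection{Irreducible representations and twisted group C*-algebras}
Call an irreducible group $\Lambda$ of unitary operators \textbf{admissible} if it contains the scalars $\T$ and $\Lambda/\T$ is finitely generated and virtually nilpotent. The next lemma is one step of the Mackey machine; compare the structure results for twisted crossed products in \cite{E}.

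\begin{lemma}\label{lem:step}
Let $\Lambda$ be admissible. There are an admissible group $\Lambda'$ and an integer $k\geq1$ such that $C^*(\Lambda)\cong M_k\otimes C^*(\Lambda')$ and $\Lambda'/\T$ is a quotient of a finite index subgroup of $\Lambda/\FC(\Lambda)$. Here $C^*(\Lambda)$ means the concrete C*-algebra generated by $\Lambda$.
\end{lemma}
\begin{proof}
Every subgroup of $\Lambda/\T$ is finitely generated, so the centralizer $\Lambda_1$ of $\FC(\Lambda)$ has finite index $j$ in $\Lambda$. Let $g_1=e,\dots,g_j$ be coset representatives. If an operator $x$ commutes with $\Lambda_1$, then $\frac1j\sum g_ixg_i^{-1}$ commutes with $\Lambda$ and is therefore a scalar $\phi(x)$. Then $\phi$ is a state on the commutant of $\Lambda_1$, and $\phi(q)\geq1/j$ for each non-zero projection $q$ there. So this commutant is finite dimensional, and hence so is $D=\operatorname{span}\FC(\Lambda)$.

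The group $\Lambda$ normalizes $D$. By irreducibility it permutes the minimal central projections of $D$ transitively. Let $p$ be one of them, $s$ their number and $\Lambda_p$ the stabilizer of $p$. Then $C^*(\Lambda)\cong M_s\otimes pC^*(\Lambda)p$. Since $pgp=0$ for $g\notin\Lambda_p$, the corner $pC^*(\Lambda)p$ is generated by $\Lambda_pp$.

Write the range of $p$ as $\C^r\otimes\mathcal H'$ with $pD=M_r\otimes1$. Each $gp$ with $g\in\Lambda_p$ normalizes $M_r\otimes1$, so $gp=v_g\otimes w_g$ for unitaries that are unique up to scalars. Put $\Lambda'=\T\{w_g:g\in\Lambda_p\}$. The corner contains $M_r\otimes1$, so it equals $M_r\otimes C^*(\Lambda')$. The corner acts irreducibly, and hence so does $\Lambda'$. Finally, $g\mapsto\T w_g$ is a homomorphism of $\Lambda_p$ onto $\Lambda'/\T$ whose kernel contains $\FC(\Lambda)$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $G$ be finitely generated and virtually nilpotent and let $\pi$ be irreducible. Then $C^*_\pi(G)\cong M_n\otimes C^*_r(H,\sigma)$, where $H$ is a quotient of a finite index subgroup of $G$, $H$ has no non-trivial finite normal subgroup, and $(H,\sigma)$ satisfies Kleppner's condition.
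\end{proposition}
\begin{proof}
Start with $\Lambda=\T\pi(G)$ and apply Lemma \ref{lem:step} for as long as $\FC(\Lambda)\neq\T$. We show that this stops. Let $\Omega$ be the largest finite normal subgroup of $\Lambda/\T$. If $g\in\Lambda$ maps to an element of $\Omega$ of order $q$, then a finite index subgroup of $\Lambda$ commutes with $g$ up to scalars. These scalars are $q$th roots of unity, because $g^q$ is central. Hence
\begin{equation}\label{eq:Omega}
\Omega\leq\FC(\Lambda)/\T .
\end{equation}

If $\FC(\Lambda)/\T$ is infinite, then $\Lambda'/\T$ has smaller Hirsch length than $\Lambda/\T$. Otherwise equality holds in \eqref{eq:Omega}, and $\Lambda/\FC(\Lambda)$ has no non-trivial finite normal subgroup. Neither do its finite index subgroups, because finitely many torsion elements with finite conjugacy classes lie in a finite normal subgroup (Dicman's lemma). So in this case either the Hirsch length drops, or $\Lambda'/\T$ has no non-trivial finite normal subgroup. In the latter event the process either ends at $\Lambda'$ or lowers the Hirsch length at the following step.

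We therefore reach an admissible $\Lambda$ with $\FC(\Lambda)=\T$ and $C^*_\pi(G)\cong M_n\otimes C^*(\Lambda)$. Put $H=\Lambda/\T$ and let $\sigma$ be the cocycle of a section. By \eqref{eq:Omega}, $H$ has no non-trivial finite normal subgroup. An element violating Kleppner's condition would lift to a non-scalar element of $\Lambda$ whose centralizer has finite index, and there is no such element. So $C^*_r(H,\sigma)$ is simple, and its surjection onto $C^*(\Lambda)$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:split}
Let $H$ be finitely generated and virtually nilpotent and let $\sigma\in Z^2(H,\T)$. There are a torsion free nilpotent $N\trianglelefteq H$ of finite index, a cocycle $\nu$ on $F=H/N$ with values in a finite group $\T_m$ of $m$th roots of unity, and $c\in Z^2(H,\R)$ such that $\sigma$ is cohomologous to $\nu e^{2\pi ic}$.
\end{lemma}
\begin{proof}
The group $H_2(H;\Z)$ is finitely generated, and $H^2(H;D)=\operatorname{Hom}(H_2(H;\Z),D)$ for $D=\R$ or $\T$. So for a suitable $c$ the class of $\sigma e^{-2\pi ic}$ has finite order $m$. It then comes from a central extension $\tilde H$ of $H$ by $\T_m$. The group $\tilde H$ is finitely generated and virtually nilpotent, so it has a torsion free nilpotent normal subgroup $N$ of finite index. As $N\cap\T_m$ is trivial, we may identify $N$ with its image in $H$. Then $\tilde H$ is pulled back from the central extension $\tilde F=\tilde H/N$ of $F$, and we let $\nu$ be a cocycle for $\tilde F$.
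\end{proof}

\subsection{K-theory and the trace}\label{sec:K}
Fix $H,N,F,\nu,\tilde H$ and $\tilde F$ as in Lemma \ref{lem:split}. Let $\mathbf N$ be the real Mal'cev completion of $N$. Enlarging $N$ to $\mathbf N$ makes the extension of $F$ split, so $H$ is a cocompact lattice in a Lie group $\mathbf N\rtimes F$ (see \cite{De}). The manifold $X=(\mathbf N\rtimes F)/F\cong\mathbf N$ is a universal proper space for $H$, and also for $\tilde H$ \cite{BCH}. The nilmanifold in Theorem \ref{thm:A} is $M=N\backslash X$.

Since $N$ acts freely on $X$, we have $K^{\tilde H}_*(X)=K^{\tilde F}_*(M)$. The group $\T_m$ is central and acts trivially on $M$, so these groups split according to the character by which $\T_m$ acts on a cycle.

\begin{definition}
The \textbf{twisted equivariant K-homology} $K_*^{F,\nu}(M)$ is the summand of $K_*^{\tilde F}(M)$ given by the cycles on which each $\zeta\in\T_m$ acts as the scalar $\overline\zeta$. An orbit map $F\to M$ makes $\ell^2(\tilde F)$ into a cycle, and $[F]$ denotes its component in $K_0^{F,\nu}(M)$.
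\end{definition}

The assembly map $K_*^{\tilde H}(X)\to K_*(C^*(\tilde H))$ is an isomorphism \cite{HK}, and it sends the cycle $\ell^2(\tilde F)$ to the class of the unit. The algebra $C^*_r(H,\nu)$ is the summand of $C^*(\tilde H)$ on which $\zeta\in\T_m$ acts as $\zeta$. Assembly respects the two splittings, because the cut-off projection in $C_0(X)\rtimes\tilde H$ is unchanged under multiplication by $\T_m$. We obtain an isomorphism
\[
\mu:K_*^{F,\nu}(M)\to K_*(C^*_r(H,\nu)),\qquad \mu[F]=[1].
\]
The assembly map $\mu_N:K_*(M)\to K_*(C^*(N))$ is the index pairing with the Mishchenko bundle $X\times_NC^*(N)$ \cite{La}.

We fix the sign of the isomorphism $H^2(M;\R)\cong H^2(N;\R)$ as follows. Given a closed 2-form $\omega$ on $M$, write its lift to $X$ as $-d\xi$, and choose real functions $\phi_g$ with $d\phi_g=g^*\xi-\xi$ for $g\in N$. The constants
\begin{equation}\label{eq:deRham}
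\phi_g\circ h+\phi_h-\phi_{gh}
\end{equation}
form a cocycle on $N$, and its class corresponds to that of $\omega$.

We will use the following index theorem. Let $B$ be a unital C*-algebra with a trace $\tau$, and let $\mathcal V$ be a bundle of finitely generated projective $B$-modules over $M$ with a connection of curvature $R$. Then the index pairing $\la\mathcal V,y\ra\in K_0(B)$ with any $y\in K_0(M)$ satisfies
\begin{equation}\label{eq:index}
\tau_*\la\mathcal V,y\ra=\big\la\tau(e^{iR/2\pi}),\ch(y)\big\ra .
\end{equation}
This is \cite[Theorem 6.9]{Sc}, applied to a twisted Dirac operator on a closed spin$^c$ manifold mapping to $M$. Every $y$ is represented by such an operator \cite{BHS}.

\begin{proposition}\label{prop:trace}
Let $c\in Z^2(H,\R)$ and let $\omega$ correspond to $c|_N$. There is an isomorphism $\mu_c:K_*^{F,\nu}(M)\to K_*(C^*_r(H,\nu e^{2\pi ic}))$ such that $\mu_c[F]=[1]$ and
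\[
\tau_*(\mu_cx)=\frac1{|F|}\la e^\omega,\ch(\overline x)\ra\qquad\text{for all }x\in K_0^{F,\nu}(M).
\]
Moreover, for each $y\in K_0(M)$ there is an $x$, independent of $c$, with $\tau_*(\mu_cx)=\la e^\omega,\ch(y)\ra$.
\end{proposition}
\begin{proof}
Put $\sigma_t=\nu e^{2\pi itc}$ for $t\in[0,1]$. Let $B_H$ be the twisted crossed product of $C[0,1]$ by the trivial action of $H$ and the cocycle $(\sigma_t)_t$, and define $B_N\subseteq B_H$ in the same way. Amenable groups satisfy the Baum--Connes conjecture with coefficients \cite{HK}. So by \cite[Theorem 1.9]{ELPW} each evaluation $q_t:B_H\to C^*_r(H,\sigma_t)$ is an isomorphism on K-theory, and likewise for $N$. Write $\gamma_H$ and $\gamma_N$ for the two maps $(q_1)_*(q_0)_*^{-1}$, and set $\mu_c=\gamma_H\mu$. Then $\mu_c$ is an isomorphism and $\mu_c[F]=[1]$.

We first show that
\begin{equation}\label{eq:N}
\tau_*(\gamma_N\mu_Ny)=\la e^\omega,\ch(y)\ra\qquad\text{for all }y\in K_0(M).
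\end{equation}
After adding constants to the $\phi_g$ we may assume that \eqref{eq:deRham} equals $c(g,h)$. Since $\nu$ is trivial on $N$, the formula
\[
g\cdot(p,b)=\big(gp,\ e^{-2\pi it\phi_g(p)}\lambda_gb\big)
\]
defines an action of $N$ on $X\times B_N$, where $t$ is viewed as a central element of $B_N$. The quotient is a bundle $\mathcal V$ of free rank one right $B_N$-modules over $M$. Let $\mathcal V_t$ be its image under $q_t$. Then $\mathcal V_0$ is the Mishchenko bundle, so naturality of the index pairing gives $\gamma_N\mu_Ny=\la\mathcal V_1,y\ra$.

The sections of $\mathcal V_1$ are the functions $f$ on $X$ with $g^*f=e^{-2\pi i\phi_g}\lambda_gf$. For such an $f$,
\[
g^*(df+2\pi i\,\xi f)=e^{-2\pi i\phi_g}\lambda_g\big(df+2\pi i(g^*\xi-d\phi_g)f\big)=e^{-2\pi i\phi_g}\lambda_g(df+2\pi i\,\xi f).
\]
So $d+2\pi i\xi$ is a connection on $\mathcal V_1$. Its curvature is the scalar form $-2\pi i\omega$, and \eqref{eq:index} gives \eqref{eq:N}.

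We now pass to $H$. Coset representatives $h_1,\dots,h_{|F|}$ give an orthonormal basis $\lambda_{h_j}$ of $B_H$ as a right Hilbert $B_N$-module. Left multiplication is then a homomorphism $\iota:B_H\to M_{|F|}(B_N)$, and it induces homomorphisms $\iota_t$ on the fibers. The $j$th diagonal entry of $\iota_t(a)$ has trace $\tau(\lambda_{h_j}^*a\lambda_{h_j})=\tau(a)$. Hence
\[
\tau_*\circ(\iota_t)_*=|F|\,\tau_*\qquad\text{and}\qquad(\iota_1)_*\gamma_H=\gamma_N(\iota_0)_* .
\]
We also have $(\iota_0)_*\mu(x)=\mu_N(\overline x)$. Indeed, up to the Morita equivalence of $C(\tilde H/N)\rtimes\tilde H$ with $C^*(N)$, the map $\iota_0$ is the restriction to $C^*_r(H,\nu)$ of the map induced by $\C\subseteq C(\tilde H/N)$. Assembly is natural in the coefficients and compatible with induction \cite{CE}, and on the topological side this inclusion induces restriction of the action from $\tilde H$ to $N$. Therefore
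\[
|F|\,\tau_*(\mu_cx)=\tau_*\big((\iota_1)_*\gamma_H\mu x\big)=\tau_*(\gamma_N\mu_N\overline x)=\la e^\omega,\ch(\overline x)\ra .
\]

For the last statement, let $\mu x$ be the image of $\mu_Ny$ under $C^*(N)\subseteq C^*_r(H,\nu)$. The inclusion $B_N\subseteq B_H$ preserves the trace in each fiber, so \eqref{eq:N} applies.
\end{proof}

\begin{proposition}\label{prop:rank}
The groups $K_i^{F,\nu}(M)$ are finitely generated, and their ranks are given by the sum in Theorem \ref{thm:A}(3).
\end{proposition}
\begin{proof}
These are the K-homology groups of the type I algebra $C(M)\rtimes_{\overline\nu}F$. Induction over the cells of an equivariant triangulation of $M$ shows that they, and the K-groups of this algebra, are finitely generated. By the UCT the two have the same ranks. The K-groups are the twisted equivariant K-theory of $M$, and complex conjugation shows that the ranks do not change when the twist is inverted. By the theorem of Adem and Ruan \cite[Theorem 7.4]{AR}, the rank in degree $i$ is therefore the dimension of
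\[
\bigoplus_{[f]}\ \bigoplus_{j\equiv i\ (2)}\big(H^j(M^f;\C)\otimes\C_{\chi_f}\big)^{C_F(f)},
\]
where $[f]$ runs over the conjugacy classes of $F$.

A point $Np\in M$ is fixed by $f$ exactly when some $g\in H$ lying over $f$ fixes $p$. This $g$ is unique and has finite order. Conversely, $X^g$ is non-empty and contractible whenever $g$ has finite order. So the components of $M^f$ are the aspherical manifolds $C_N(g)\backslash X^g$, one for each $N$-conjugacy class of elements $g$ of finite order over $f$. The $F$-orbits of these classes are the $H$-conjugacy classes, and the stabilizer of the class of $g$ is $C_H(g)/C_N(g)$. The space above is thus the direct sum, over the $H$-conjugacy classes $[g]$ of elements of finite order and $j\equiv i$, of
\[
\big(H^j(C_N(g);\C)\otimes\C_{\chi_g}\big)^{C_H(g)/C_N(g)}=H^j(C_H(g);\C_{\chi_g}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
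Proposition \ref{prop:reduce} and Lemma \ref{lem:split} give the isomorphism. Propositions \ref{prop:trace} and \ref{prop:rank} give the invariant of the twisted group C*-algebra, whose only trace is the canonical one. Tensoring with $M_n$ multiplies the class of the unit by $n$ and divides the trace by $n$.
\end{proof}

\begin{remark}\label{rem:ranks}
The rank formula reduces to finite dimensional linear algebra. By Nomizu's theorem \cite{No}, $H^*(C_N(g);\R)$ is the cohomology of the Lie algebra of the centralizer of $g$ in $\mathbf N$.

If $G$ is nilpotent, then so is $H$. Having no non-trivial finite normal subgroup, $H$ is then torsion free. Whenever $H$ is infinite and torsion free, only $g=e$ contributes, and $H$ has Euler characteristic zero because $M$ does. So in this case
\begin{equation}\label{eq:half}
\rank K_0=\rank K_1=\tfrac12\dim H^*(H;\C).
\end{equation}

In Example \ref{ex:sign} the identity contributes $4$ to the rank of $K_0$. There are $8$ classes of involutions lying in one factor and $16$ others. For $\sigma_+$ they contribute $2$ and $1$ each to $K_0$, for a total of $36$. For $\sigma_-$ the character $\chi_g$ is non-trivial. Each of the first $8$ classes then contributes $H^1(\Z^2;\C)$ to $K_1$, and the other $16$ contribute nothing.
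\end{remark}

\subsection{Stable isomorphism and arithmetic groups}
Keep $H,N,F$ and $\nu$ fixed, with $H$ infinite. Let $E$ be a subspace of $H^2(H;\R)$ spanned by rational classes. For $c\in E$ put $A_c=C^*_r(H,\nu e^{2\pi ic})$; up to isomorphism this does not depend on the cocycle representing $c$. All of these algebras have the same K-groups, and only the trace moves.

By Proposition \ref{prop:trace}, each $x\in K_0^{F,\nu}(M)$ defines a polynomial $c\mapsto\tau_*(\mu_cx)$ on $E$ with rational coefficients. These \textbf{trace polynomials} form a finitely generated free abelian group $\cP$ that contains $1$. We may therefore write
\begin{equation}\label{eq:P}
K_0(A_c)\cong\cP\oplus J,\qquad \tau_*=\ev_c\oplus\,0,
\end{equation}
where $J$ does not depend on $c$ and $\ev_c$ is evaluation at $c$. Let $Y$ be the Zariski closure of the points $[\ev_c]$, $c\in E$, in the projective space of $\operatorname{Hom}(\cP,\C)$. It is an irreducible variety defined over $\Q$. For $g\in\GL(\cP)$ write $g^t\varphi=\varphi\circ g$, and put
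\[
\Gamma_E=\{g\in\GL(\cP):g^tY=Y\}.
\]
This is the group of integer points of a linear algebraic group over $\Q$.

\begin{theorem}\label{thm:arith}
Let $c,c'\in E$ be such that $A_c$ and $A_{c'}$ are simple. If $[\ev_c]$ and $[\ev_{c'}]$ lie in the same $\Gamma_E$-orbit, then $A_c$ and $A_{c'}$ are stably isomorphic. The converse holds if the coordinates of $c$ in a rational basis of $E$ are algebraically independent over $\Q$.
\end{theorem}
\begin{proof}
Suppose that $\ev_{c'}\circ g=s\ev_c$ with $g\in\Gamma_E$. The number $s$ is real and non-zero, and replacing $g$ by $-g$ if necessary makes it positive. Now apply Remark \ref{rem:stable} to the automorphism $g\oplus\operatorname{id}_J$ in \eqref{eq:P}.

Conversely, a stable isomorphism gives an automorphism $\alpha$ of $\cP\oplus J$ with $(\ev_{c'}\oplus\,0)\circ\alpha=s(\ev_c\oplus\,0)$ for some $s>0$. By the hypothesis on $c$, the map $\ev_c$ is injective on $\cP$. The image of $\ev_{c'}$ has the same rank, so $\ev_{c'}$ is injective as well. Both traces thus have kernel $J$, and $\alpha$ induces some $g\in\GL(\cP)$ with $\ev_{c'}\circ g=s\ev_c$. Hence $[\ev_c]\in g^tY$.

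The variety $g^tY$ is cut out by homogeneous polynomials with rational coefficients. By the hypothesis on $c$, such a polynomial that vanishes at $\ev_c$ vanishes at $\ev_{c''}$ for every $c''\in E$. So $Y\subseteq g^tY$. The two varieties are irreducible of the same dimension, and hence they are equal.
\end{proof}

In a one-parameter family the variety $Y$ is always a rational normal curve. This is the source of the modular symmetry.

\begin{corollary}\label{cor:line}
Let $E=\R c_0$ with $0\neq c_0\in H^2(H;\Q)$, and let $k$ be the largest integer with $c_0^k\neq0$. There is a subgroup $\Gamma\leq\PGL_2(\Q)$, commensurable with $\PGL_2(\Z)$, with the following property. If $A_{\theta c_0}$ and $A_{\eta c_0}$ are simple and $\eta\in\Gamma\theta$, then they are stably isomorphic. The converse holds unless $\theta$ is algebraic of degree at most $2k$.
\end{corollary}
\begin{proof}
Restriction from $H$ to $N$ is injective on rational cohomology. So the corresponding classes $1,\omega_0,\dots,\omega_0^k$ on $M$ are linearly independent, and $\omega_0^{k+1}=0$. The Chern character is a rational isomorphism, so the last statement of Proposition \ref{prop:trace} shows that $\cP$ is a lattice of full rank in the space $\Q[t]_{\leq k}$ of polynomials of degree at most $k$.

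Thus $Y$ is the closure of the curve $[1:t:\dots:t^k]$. A rational linear map preserving $Y$ restricts to an automorphism of $Y\cong\mathbb P^1$ defined over $\Q$. It is determined up to a scalar by this restriction, because $Y$ spans. So these maps are the non-zero scalar multiples of
\begin{equation}\label{eq:Mobius}
f(t)\mapsto(a't+b')^kf\Big(\frac{at+b}{a't+b'}\Big),\qquad\begin{pmatrix}a&b\\a'&b'\end{pmatrix}\in\GL_2(\Q),
\end{equation}
and they move the points $[\ev_t]$ by fractional linear transformations of $t$.

Let $\Gamma$ be the image of $\Gamma_E$ in $\PGL_2(\Q)$. It is the stabilizer of the lattice $\operatorname{End}(\cP)$ in the faithful representation of $\PGL_2$ on $\operatorname{End}(\Q[t]_{\leq k})$. It is therefore arithmetic, and so commensurable with $\PGL_2(\Z)$. Theorem \ref{thm:arith} gives the first implication.

The proof of the converse in Theorem \ref{thm:arith} used only two facts: $\ev_\theta$ is injective on $\cP$, and the equations of $g^tY$ hold on all of $Y$ if they hold at $\ev_\theta$. A rational normal curve is cut out by quadrics. So both facts are true as soon as $\theta$ is not a root of a non-zero rational polynomial of degree at most $2k$.
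\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The group $H=G/\la z\ra$ is torsion free, so we take $N=H$ and $\nu=1$. If $c_0\in Z^2(H,\Z)$ is a cocycle for the extension, then $A_\theta=C^*_r(H,e^{2\pi i\theta c_0})$. In a torsion free nilpotent group the FC-center is the center. A lift to $G$ of a non-trivial central element of $H$ has some commutator equal to $z^j$ with $j\neq0$. So Kleppner's condition holds for irrational $\theta$, and $A_\theta$ is simple. In particular $A_\theta\not\cong C^*(H)$, so $\omega_0\neq0$. Corollary \ref{cor:line} now gives (1) and (2).

For (3), we have $A_{\theta+1}=A_\theta$ and $A_{-\theta}\cong A_\theta^{\rm op}$, and an algebra has the same invariant as its opposite. Conversely, suppose that $A_\theta\cong A_\eta$. The proofs above give $g\in\Gamma_E$ with $\ev_\eta\circ g=\ev_\theta$ and $g(1)=1$. By \eqref{eq:Mobius}, $(gf)(t)=f(at+b)$ for some $a,b\in\Q$. Since $\det g=\pm1$ we get $a=\pm1$, and taking $f(t)=t$ gives $\theta=\pm\eta+b$.

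It remains to show that $b\in\Z$. Write $z=[x,y]$. The images of $x$ and $y$ commute in $H$, so they define a map $\T^2\to M$ on which $\omega_0$ has period $\pm1$. The spin fundamental class of $\T^2$ then has trace polynomial $\pm t$. Hence $t\in\cP$, and so $g(t)=\pm t+b\in\cP$. The constant term of a trace polynomial is the index of a K-homology class, which is an integer.
\end{proof}

\begin{example}\label{ex:Kostant}
Let $G$ be a lattice in the unipotent radical of a Borel subgroup of a split simple real Lie group of rank at least two. Let $\mathfrak n$ be the complexified Lie algebra of that radical, $W$ the Weyl group, $\rho$ half the sum of the positive roots and $\beta$ the highest root. The center of $\mathfrak n$ is the root space of $\beta$, so Theorem \ref{thm:B} applies. We claim that
\[
k=\la\rho,\beta^\vee\ra-1\qquad\text{and}\qquad\rank K_0(A_\theta)=\rank K_1(A_\theta)=\tfrac14|W|\,\overline h,
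\]
where $\overline h$ is the average of $\la\rho,\alpha^\vee\ra$ over the positive long roots $\alpha$.

Let $\mathfrak h$ be the quotient of $\mathfrak n$ by its center. By \eqref{eq:half} and \cite{No} we must find the dimension of $H^*(\mathfrak h)$. This space is graded by weights, and multiplication by $\omega_0$ lowers weights by $\beta$. Decompose it into graded cyclic $\C[\omega_0]$-modules. The Gysin sequence is
\[
0\to\operatorname{coker}\omega_0\to H^*(\mathfrak n)\to\ker\omega_0\to0 .
\]
It shows that a cyclic summand of dimension $\ell$, with generator of weight $\kappa$, contributes exactly the two weights $\kappa$ and $\kappa-\ell\beta$ to $H^*(\mathfrak n)$.

By Kostant's theorem \cite{Ko} the weights of $H^*(\mathfrak n)$ are the $w\rho-\rho$ for $w\in W$, each with multiplicity one. If $\kappa=w\rho-\rho$, it follows that $|w\rho-\ell\beta|=|w\rho|$, and so $\ell=\la w\rho,\beta^\vee\ra$. The element $w'$ that gives the second weight has $\la w'\rho,\beta^\vee\ra=-\ell$. So the cyclic summands correspond to those $w$ with $\la w\rho,\beta^\vee\ra>0$. As $w$ runs over $W$, the root $w^{-1}\beta$ runs over each long root equally often. Hence $\dim H^*(\mathfrak h)=|W|\,\overline h/2$. The summand generated by $1\in H^0(\mathfrak h)$ corresponds to $w=e$, and this gives $k$.

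For $\UT_n(\Z)$ we have $|W|=n!$ and $\overline h=(n+1)/3$. So $k=n-2$ and the common rank is $(n+1)!/12$. For $n=3$ and $n=4$ this gives the known ranks $2$ and $10$ \cite{PV,EKM}.
\end{example}

\subsection{The range of the invariant}
For the first part of Theorem \ref{thm:C} we use affine Furstenberg transformations of tori. The computation of their K-groups by exterior powers is well known; see \cite{RM}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) The group $V=\tau_*(K_0(A))$ is finitely generated, and it is dense in $\R$ by real rank 0. Choose a basis of $V$ whose first element is positive, and let $A'$ be the corner defined by a projection over $A$ with that trace. The range of the normalized trace of $A'$ is a group $V'$ with a basis $1,\theta_1,\dots,\theta_r$, where $r\geq1$. We can write $K_0(A')=V'\oplus I$ so that the trace is the first coordinate and the unit is $(1,0)$.

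Write the torsion subgroup of $I\oplus K_1(A')$ as $\bigoplus_{j=1}^s\Z/q_j\Z$. By adding terms with $q_j=1$, we arrange that $s\geq1$, that $d=r+s$ is odd, and that $d/2$ exceeds the ranks of both K-groups of $A'$. Give $\Z^d$ a basis $e_1,\dots,e_r,f_1,\dots,f_s$ and define a nilpotent map $Q$ by
\[
Qe_j=0,\qquad Qf_1=q_1e_1,\qquad Qf_j=q_jf_{j-1}\quad(j\geq2).
\]
Put $U=1+Q$ and $H=\Z^d\rtimes_U\Z$, which is torsion free and nilpotent. Define a homomorphism $\theta:\Z^d\to\R$ by $\theta(e_j)=\theta_j$ and $\theta(f_j)=0$. Let $B$ be the crossed product of $C^*(\Z^d)$ by the automorphism $\lambda_v\mapsto e^{2\pi i\theta(v)}\lambda_{Uv}$. Then $B=C^*_r(H,e^{2\pi ic})$, where
\[
c\big((v,a),(v',a')\big)=\theta\big(S_a(U)v'\big)
\]
and $S_a$ is the Laurent polynomial $(x^a-1)/(x-1)$. The center of $H$ is $\ker Q$, the span of the $e_j$, and $\theta$ is irrational on its non-zero elements. So Kleppner's condition holds. As in Section \ref{sec:notation}, $B\cong C^*_\pi(G)$ for a finitely generated nilpotent $G$ and an irreducible $\pi$.

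We claim that $\tau_*(K_0(B))=V'$. We have $c=\sum\theta_jc_j$ for integer valued cocycles $c_j$ that vanish on $\Z^d$. Let $\omega_j$ be their classes on $M$. The manifold $M$ is a torus bundle over the circle, so it is the union of two open sets that each deformation retract to a fiber. Every $\omega_j$ vanishes on both sets, and hence $\omega_j\omega_l=0$ for all $j$ and $l$. Thus $e^\omega=1+\sum\theta_j\omega_j$, and $\omega_j=\ch(L_j)-1$ for a line bundle $L_j$. Each $\omega_j$ therefore pairs integrally with $\ch(K_0(M))$, and Proposition \ref{prop:trace} gives $\tau_*(K_0(B))\subseteq V'$. The reverse inclusion holds because $B$ contains a unital copy of the rotation algebra of angle $\theta_j$, and with it a projection whose trace is $\theta_j$ modulo $\Z$ \cite{Ri}. So $K_0(B)=V'\oplus I'$, where the trace is the first coordinate and the unit is $(1,0)$.

The automorphism defining $B$ acts on $K_*(C^*(\Z^d))=\bigwedge^*\Z^d$ by $\bigwedge^*U$. The kernel of $1-\bigwedge^*U$ is free, so the Pimsner--Voiculescu sequence \cite{PV} splits. Hence
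\[
\bigoplus_{j\equiv i\ (2)}\operatorname{coker}\big(1-{\textstyle\bigwedge^j}U\big)
\]
is a direct summand of $K_i(B)$. Each cokernel has positive rank since $U$ is unipotent, so $\rank K_i(B)>d/2$. For $j=1$ the cokernel is that of $Q$, and its torsion subgroup is $\bigoplus\Z/q_l\Z$. The same holds for the even number $j=d-1$, because $\bigwedge^{d-1}U$ is the inverse transpose of $U$ in a suitable basis. Thus $I'$ and $K_1(B)$ have larger ranks than $I$ and $K_1(A')$, and they contain the torsion subgroups of these groups as direct summands. So $I'\cong I\oplus J_0$ and $K_1(B)\cong K_1(A')\oplus J_1$ for some $J_0$ and $J_1$.

(2) Suppose that $A\cong C^*_\pi(G)\cong M_n\otimes C^*_r(H,\sigma)$ and that $\tau_*(K_0(A))\cap\Q=\Z$. If $g\in H$ had finite order $q>1$, then a scalar multiple $u$ of $\lambda_g$ would satisfy $u^q=1$, and $\frac1q(1+u+\dots+u^{q-1})$ would be a projection of trace $1/q$. So $H$ is torsion free, and the two K-groups have the same rank by \eqref{eq:half}.
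\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} A. Adem and Y. Ruan, \emph{Twisted orbifold K-theory}, Comm. Math. Phys. 237 (2003), 533--556.
\bibitem{BCH} P. Baum, A. Connes and N. Higson, \emph{Classifying space for proper actions and K-theory of group C*-algebras}, Contemp. Math. 167 (1994), 240--291.
\bibitem{BHS} P. Baum, N. Higson and T. Schick, \emph{On the equivalence of geometric and analytic K-homology}, Pure Appl. Math. Q. 3 (2007), 1--24.
\bibitem{BO} E. B\'edos and T. Omland, \emph{On twisted group C*-algebras associated with FC-hypercentral groups and other related groups}, Ergodic Theory Dynam. Systems 36 (2016), 1743--1756.
\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying *-homomorphisms I: unital simple nuclear C*-algebras}, arXiv:2307.06480.
\bibitem{CE} J. Chabert and S. Echterhoff, \emph{Permanence properties of the Baum--Connes conjecture}, Doc. Math. 6 (2001), 127--183.
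\bibitem{De} K. Dekimpe, \emph{Almost-Bieberbach groups: affine and polynomial structures}, Lecture Notes in Math. 1639, Springer, 1996.
\bibitem{ELPW} S. Echterhoff, W. L\"uck, N. C. Phillips and S. Walters, \emph{The structure of crossed products of irrational rotation algebras by finite subgroups of $SL_2(\Z)$}, J. Reine Angew. Math. 639 (2010), 173--221.
\bibitem{E} C. Eckhardt, \emph{C*-algebras generated by representations of virtually nilpotent groups}, arXiv preprint, 2023.
\bibitem{EG} C. Eckhardt and E. Gillaspy, \emph{Irreducible representations of nilpotent groups generate classifiable C*-algebras}, M\"unster J. Math. 9 (2016), 253--261.
\bibitem{EGM} C. Eckhardt, E. Gillaspy and P. McKenney, \emph{Finite decomposition rank for virtually nilpotent groups}, Trans. Amer. Math. Soc. 371 (2019), 3971--3994.
\bibitem{EKM} C. Eckhardt, C. Kleski and P. McKenney, \emph{Classification of C*-algebras generated by representations of the unitriangular group $UT(4,\Z)$}, J. Funct. Anal. 271 (2016), 1022--1042.
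\bibitem{EM} C. Eckhardt and P. McKenney, \emph{Finitely generated nilpotent group C*-algebras have finite nuclear dimension}, J. Reine Angew. Math. 738 (2018), 281--298.
\bibitem{El} G. A. Elliott, \emph{On the K-theory of the C*-algebra generated by a projective representation of a torsion-free discrete abelian group}, in Operator algebras and group representations I, Pitman, 1984, 157--184.
\bibitem{HK} N. Higson and G. Kasparov, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001), 23--74.
\bibitem{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.
\bibitem{La} M. Land, \emph{The analytical assembly map and index theory}, J. Noncommut. Geom. 9 (2015), 603--619.
\bibitem{MM} M. Marcolli and V. Mathai, \emph{Twisted index theory on good orbifolds, I}, Commun. Contemp. Math. 1 (1999), 553--587.
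\bibitem{Ma} V. Mathai, \emph{K-theory of twisted group C*-algebras and positive scalar curvature}, Contemp. Math. 231 (1999), 203--225.
\bibitem{No} K. Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954), 531--538.
\bibitem{PR} J. A. Packer and I. Raeburn, \emph{On the structure of twisted group C*-algebras}, Trans. Amer. Math. Soc. 334 (1992), 685--718.
\bibitem{PV} M. Pimsner and D. Voiculescu, \emph{Exact sequences for K-groups and Ext-groups of certain cross-product C*-algebras}, and \emph{Imbedding the irrational rotation C*-algebra into an AF-algebra}, J. Operator Theory 4 (1980), 93--118 and 201--210.
\bibitem{RM} K. Reihani and P. Milnes, \emph{Analysis on discrete cocompact subgroups of the generic filiform Lie groups}, Acta Math. Hungar. 112 (2006), 157--179.
\bibitem{Ri} M. A. Rieffel, \emph{C*-algebras associated with irrational rotations}, Pacific J. Math. 93 (1981), 415--429.
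\bibitem{RS} M. A. Rieffel and A. Schwarz, \emph{Morita equivalence of multidimensional noncommutative tori}, Internat. J. Math. 10 (1999), 289--299.
\bibitem{STW} C. Schafhauser, A. Tikuisis and S. White, \emph{Nuclear C*-algebras: 99 problems}, arXiv:2506.10902.
\bibitem{Sc} T. Schick, \emph{$L^2$-index theorems, KK-theory, and connections}, New York J. Math. 11 (2005), 387--443.
\bibitem{Se} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.
\end{thebibliography}
\end{document}
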